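\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\B{\mathbb{B}}
\def\Dc{\mathcal{D}}\def\Fc{\mathcal{F}}\def\Hc{\mathcal{H}}\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}\def\Sc{\mathcal{S}}\def\Pc{\mathcal{P}}
\def\eps{\varepsilon}\def\one{\mathbf{1}}
\def\Int{\operatorname{Int}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}}
\newcommand{\hyp}[1]{\medskip\noindent\textbf{(#1)}}

\title{Optimal Switching under State Constraints:\\
Uniqueness and Sharp Penalization Rates}
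\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the optimal switching, in finite horizon, of a diffusion which must
remain in an arbitrary closed set. Kharroubi described the value function as a
limit of penalized problems and as the maximal constrained viscosity solution of
a system of variational inequalities (SVI). We replace maximality by uniqueness.
In any family of sublevel sets, the upper semicontinuous constrained viscosity
solution is unique for all but countably many levels. For every closed set, and
for merely continuous dynamics, comparison and uniqueness hold once the
supersolution inequality is tested against measures. No notion of solution based
on jets can achieve this, even for smooth data and a smooth domain. We also
quantify the penalization. For bounded viable sublevel sets and almost every
level, the error is $O(n^{-1})$ if the level function is $C^2$ and $O(n^{-1/2})$
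if it is Lipschitz. Both exponents are optimal, and at an exceptional level the
convergence can be arbitrarily slow.
\end{abstract}

\section{Introduction}

In an optimal switching problem, a controller chooses among finitely many
regimes of a diffusion $X$ and pays a cost at each change. In storage management
or resource extraction the state also has physical limits. These lead to the
requirement
\[ X_s\in\Dc\quad\text{for all }s, \]
where $\Dc$ is closed. The value function $v$ may then be discontinuous, even
in the interior of a half-plane.

This problem was studied by I.~Kharroubi \cite{K} for an arbitrary closed set
and Lipschitz dynamics. The main theorem there states that the values $v_n$ of
penalized problems decrease to $v$ and that an optimal strategy exists. It is
used to show that $v$, when it has polynomial growth, is the maximal constrained
viscosity solution of an SVI. No rate is given. Uniqueness is set aside, because
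the usual comparison principle would force $v$ to be continuous. We know of no
later improvement of these results for a general closed set.

Constrained viscosity solutions go back to H.~M.~Soner \cite{Son}. For
controlled diffusions, the uniqueness theorems of Katsoulakis \cite{Kat}, Ishii
and Loreti \cite{IL}, Bouchard and Nutz \cite{BN} and Rokhlin \cite{Rok} rest on
boundary conditions which yield continuity. Bokanowski, Picarelli and Zidani
\cite{BPZ} avoid such conditions by using an auxiliary equation in a larger
space. Goreac, Ivascu and Serea \cite{GIS} use linear programming under convexity
assumptions. Recent quantitative work on penalization \cite{KJK} concerns
deterministic dynamics with an inward pointing control. For first order
equations, discontinuous value functions can be characterized by their own
equation. This is the theory of Barron and Jensen \cite{BJ} and Frankowska
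\cite{Fr}, extended to classes of state constraints in \cite{FP,HZ}.

In this work we settle the uniqueness question for the SVI in three parts.
First, we keep the notion of solution of \cite{K}. If $\Dc=\{h\le r\}$ with $h$
continuous, then for all but countably many $r$ the only possible upper
semicontinuous solution of polynomial growth is $v$ (Theorem \ref{generic}).
This gives uniqueness in the very example which \cite{K} presents as an
obstruction. Second, we treat every closed set. We keep viscosity subsolutions
and test the supersolution inequality, locally, against measures. Comparison
then holds for continuous dynamics and semicontinuous rewards, and $v$ is the
unique solution as soon as it has polynomial growth (Theorem \ref{unique}).
Third, one would like a pointwise notion that does the same, that is, a second
order Barron--Jensen theorem. We prove that there is none (Theorem \ref{nojet}).
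The reason is that jets cannot tell a segment from a suitable countable subset
of it, whereas a planar Brownian motion can.

We also strengthen the convergence theorem. It holds without any Lipschitz
condition in the weak formulation, and $v$ is a limit of smooth supersolutions
(Theorem \ref{conv}). Our argument repairs a step in the proof given in
\cite{K}, see Remark \ref{gap}. We then find the optimal exponents of
convergence for almost every level (Theorem \ref{rate} and Proposition
\ref{sharp}). For unbounded domains our bound loses an arbitrarily small power
of $n$.

Several ingredients are classical. The smoothing uses Krylov's shaking of the
coefficients \cite{Kry} and the covering argument of Bouchard and Touzi
\cite{BT}. The duality between smooth supersolutions and occupation measures
follows Fleming and Vermes \cite{FV}, and randomized stopping times are as in
Baxter and Chacon \cite{BC}. Bracketing discontinuous solutions between two value
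functions is in the spirit of Barles and Perthame \cite{BP}. Discarding countably
many levels is familiar from the non-fattening of level set flows \cite{Ilm}.

The paper is organized as follows. Section 2 states the problem and introduces a
family of counter-examples. Section 3 deals with the convergence of the
penalized problems and its rate. Section 4 defines the notions of solution and
checks them for $v$. Section 5 contains the uniqueness results. Two
probabilistic lemmata are proved in the Appendix.

\section{Problem formulation}
\subsection{Optimal switching under state constraints}

Fix $T>0$, $\Ic=\{1,\dots,m\}$ and a closed set $\Dc\subset\R^d$. We write
$Q=[0,T]\times\Dc$ and $z=(t,x)$. The constant $C$ may change from line to line.
We abbreviate upper and lower semicontinuous by usc and lsc.

\paragraph{Controlled diffusion.} The coefficients
$\mu:\R^d\times\Ic\to\R^d$ and $\sigma:\R^d\times\Ic\to\R^{d\times d}$ always
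satisfy the first of the following assumptions. The second is used only where
stated.

\hyp{A1} $\mu$ and $\sigma$ are continuous, with at most linear growth.

\hyp{H1} $\mu$ and $\sigma$ are Lipschitz in $x$.

\medskip
A \emph{control} $\gamma$ starting from $(z,i)$ consists of a filtered
probability space satisfying the usual conditions, a Brownian motion $W$ with
$W_t=0$, a strategy $\alpha=(\tau_k,\zeta_k)_{k\ge0}$ and a continuous adapted
process $X$. Here $(\tau_0,\zeta_0)=(t,i)$, the $\tau_k$ are nondecreasing
stopping times in $[t,T]\cup\{\infty\}$, and $\zeta_k\in\Ic$ is
$\Fc_{\tau_k}$-measurable. The number $N=\#\{k\ge1:\tau_k<\infty\}$ of switches
is a.s.\ finite. With $\alpha_s=\zeta_k$ on $[\tau_k,\tau_{k+1})$, we require
\begin{equation}\label{sde}
X_s=x+\int_t^s\mu(X_r,\alpha_r)dr+\int_t^s\sigma(X_r,\alpha_r)dW_r,
\qquad s\in[t,T].
\end{equation}
We put $Z_s=(s,X_s)$. The control is \emph{strong} if the filtration is the
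completed filtration of $W$. Under (A1), the equation of each fixed regime has a
weak solution \cite[Chapter IV]{IW}. For every $p\ge1$, every control and every
stopping time $\rho\in[t,T]$,
\begin{equation}\label{mom}
\E\Big[\sup_{s\in[\rho,T]}|X_s|^p\,\Big|\,\Fc_\rho\Big]\le C_p(1+|X_\rho|^p).
\end{equation}

\paragraph{Expected payoff.} The real functions $f(z,i)$, $g(x,i)$ and
$c(z,i,j)$ are defined for $z\in\R^{1+d}$. They always satisfy (A2) below, while
(HC) is used only where stated.

\hyp{A2} $f$ and $g$ are usc, $c$ is lsc, $|f|+|g|\le C(1+|x|^q)$ and
$c\ge\bar c>0$, for some $q\ge1$.

\hyp{HC} (H1) holds and $f,g,c$ are continuous.

\medskip\noindent
The hypotheses of \cite{K} imply (A1), (A2) and (HC). We set
\[
\Pi_s=\int_t^sf(Z_r,\alpha_r)dr
-\sum_{k\ge1}c(Z_{\tau_k},\zeta_{k-1},\zeta_k)\one_{\tau_k\le s},
\qquad J(\gamma)=\E\big[\Pi_T+g(X_T,\alpha_T)\big].
\]

\paragraph{Value function.} A control is \emph{admissible} if a.s.\
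$X_s\in\Dc$ for all $s\in[t,T]$. For $(z,i)\in Q\times\Ic$, let $v(z,i)$ be the
supremum of $J$ over admissible controls, with $\sup\emptyset=-\infty$. Under
(H1) this is the value function of \cite{K}, by Lemma \ref{strong} below. We
shall sometimes use the growth condition of \cite{K}.

\hyp{H3} $v\ge-C(1+|x|^p)$ on $Q\times\Ic$, for some $C$ and $p$.

\paragraph{Classical supersolutions.} Define
\[
\Lc_i\phi=\partial_t\phi+\mu(\cdot,i)\cdot D\phi
+\tfrac12\operatorname{tr}\big[\sigma\sigma^{\top}(\cdot,i)D^2\phi\big],
\qquad \Hc u(z,i)=\max_{j\ne i}\big[u(z,j)-c(z,i,j)\big],
\]
and write $\Lc u(z,i)$ for $\Lc_i[u(\cdot,i)](z)$. Let $\Sc(\Dc)$ be the set of
functions $\varphi$ which are smooth near $[0,T]\times\R^d$, have polynomial
growth there together with their derivatives, and satisfy
\[
\Lc\varphi+f\le0,\quad\varphi\ge\Hc\varphi\quad\text{on }Q\times\Ic,
\qquad\varphi(T,\cdot)\ge g\quad\text{on }\Dc\times\Ic.
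\]

\begin{Lemma}\label{verif}
Let $\varphi\in\Sc(\Dc)$, let $\gamma$ start from $(z,i)$ and let
$\rho\in[t,T]$ be a stopping time. If $X$ stays in $\Dc$ on $[t,\rho]$, then
$\E[\Pi_\rho+\varphi(Z_\rho,\alpha_\rho)]\le\varphi(z,i)$. If $\gamma$ is
admissible, then $J(\gamma)\le\E[\Pi_\rho+\varphi(Z_\rho,\alpha_\rho)]$. In
particular $v\le\varphi$.
\end{Lemma}
\begin{proof}
Use It\^o's formula between switches, $\varphi\ge\Hc\varphi$ at each switch, and
\eqref{mom}. As long as $X$ stays in $\Dc$, the process
$\Pi_s+\varphi(Z_s,\alpha_s)-\varphi(z,i)$ is a centered square integrable
martingale minus a nonnegative nondecreasing process. Conclude by optional
stopping and $\varphi(T,\cdot)\ge g$.
\end{proof}

\subsection{A family of counter-examples}\label{ex}

The following model will show that several of our results cannot be improved.
Take $d=3$, $\Ic=\{1,2\}$, $T=8$, $f=0$, $c=1$ and
\[
\begin{array}{lll}
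\mu(x,1)=0,&\sigma(x,1)=\chi(x)\operatorname{diag}(1,1,0),&g(x,1)=1,\\[2pt]
\mu(x,2)=(0,0,1),&\sigma(x,2)=0,&g(x,2)=G(x_3).
\end{array}
\]
The function $\chi$ is smooth, positive on the open unit ball $\B$ and zero
elsewhere. The function $G$ is smooth and nondecreasing, with $G=0$ on
$(-\infty,5]$ and $G=3$ on $[6,\infty)$. Fix a smooth $\vartheta:\R\to[0,1]$
supported in $[2,4]$ with $\vartheta(3)=1$. For a smooth $\psi:\R\to[0,1]$ with
bounded derivatives, let
\[
\Dc^\psi=\big\{x:\ \psi(x_1)\vartheta(x_3)-(x_3-3)^2\le x_2\le(x_3-5)^2\big\}.
\]
The two bounding graphs are disjoint, so $\Dc^\psi$ is a smooth domain. It
contains $\bar\B$, and its part in $\{x_3<2\}$ does not depend on $\psi$. Staying
in regime 1 is always admissible, so the value function $v^\psi$ is bounded.

Put $y=(x_1,x_2)$, $S^\psi=\{\psi=0\}\times\{0\}$ and $\Gamma(z)=G(x_3+T-t)$.
For $x_3<2$ define
\[
w^\psi(z,1)=1+(\Gamma(z)-2)^+\one_{S^\psi}(y),\qquad
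w^\psi(z,2)=\Gamma(z)\one_{S^\psi}(y).
\]

\begin{Lemma}\label{formula}
We have $v^\psi=w^\psi$ on $\{1<x_3<2\}$. If $S^\psi$ is countable, then
$v^\psi=w^\psi$ on $\{x_3<2\}$.
\end{Lemma}
\begin{proof}
The line $\{y\}\times\R$ lies in $\Dc^\psi$ when $y\in S^\psi$. Choosing a regime
at time $t$ and keeping it therefore gives $v^\psi\ge w^\psi$.

Conversely, the realized payoff is at most $\max(1,G(X^3_T)-1)$ from regime 1 and
at most $G(X_T^3)$ from regime 2. Moreover $G(X^3_T)\le\Gamma(z)$. The component
$X^3$ is nondecreasing, and $Y=(X^1,X^2)$ is constant once $X^3\ge1$. If
$G(X_T^3)>0$, the constraints at $x_3=3$ and $x_3=5$ give $\psi(X^1_T)\le
X^2_T\le0$, that is, $Y_T\in S^\psi$. When $y\notin S^\psi$, this is impossible
if $x_3>1$. It has probability zero if $S^\psi$ is countable, because $Y$ is a
time-changed planar Brownian motion, for which points are polar.
\end{proof}

For $z\in[0,1)\times\B$ and $\delta>0$, let $P_\delta(z)$ be the probability
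that, in regime 1, $Y$ hits $[-\delta,\delta]\times\{0\}$ before time 1. It does
not depend on $\psi$. The process $Y$ is locally nondegenerate in the disc
$\{|y|^2<1-x_3^2\}$, so the support theorem gives $P_\delta(z)>0$. Note that
$\Gamma=3$ on $[0,1]\times\bar\B$.

\section{Unconstrained penalized switching problem}
\subsection{Convergence of the penalized problems}

We use the penalization of \cite{K}:
\[
p_n(x)=n\big(n\,d(x,\Dc)\wedge1\big),\qquad f_n=f-p_n,\qquad g_n=g-p_n.
\]
Let $J_n$ be the payoff associated with $(f_n,g_n,c)$, and $v_n$ its supremum
over all controls.

\begin{Theorem}\label{conv}
Assume (A1) and (A2).
\begin{enumerate}[(i)]
\item We have $v_n\downarrow v$ on $Q\times\Ic$.
\item There are $\varphi_n\in\Sc(\Dc)$ such that
$v_n\le\varphi_n\le C(1+|x|^q)$ and $\varphi_n\to v$ pointwise on $Q\times\Ic$.
In particular $v=\inf_n\varphi_n$ is usc.
\item If $v(z,i)>-\infty$, there is an optimal admissible control. Under (H1)
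it can be chosen strong.
\end{enumerate}
\end{Theorem}

The proof uses a relaxed problem. Choose continuous functions $\hat f_n$ with
\[
\sup_{B(z,1/n)}f_n(\cdot,i)\le\hat f_n(z,i)\le\sup_{B(z,3/n)}f_n(\cdot,i),
\]
for instance by mollifying the supremum over open balls of radius $2/n$. In the
same way define $\hat g_n$ from $g_n$, and $-\hat c_n$ from $-(c\wedge n\bar c)$.

An \emph{$n$-shaken control} from $(z,i)$, where $-1<t<T+1/n$, is a control with
the following changes. The horizon is a stopping time $\theta\ge t$, the
switching times lie in $[t,\theta]\cup\{\infty\}$, and $\E N<\infty$. The
coefficients in \eqref{sde} are evaluated at $X_r+e_r$, where $e$ is progressive.
Finally, $|\theta-T|\le\delta$ and $|e|\le\delta$ for some constant
$\delta<1/n$. Its payoff is computed from $(\hat f_n,\hat g_n,\hat c_n)$ up to
time $\theta$. Let $V_n$ be the supremum of these payoffs. The estimate
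\eqref{mom} still holds, so that
\[ -C_n(1+|x|^q)\le V_n\le C(1+|x|^q), \]
with $C$ independent of $n$. The next two lemmata are proved in the Appendix.

\begin{Lemma}\label{compact}
Let $z_n\to z\in Q$ and suppose that $\ell=\limsup_nV_n(z_n,i)>-\infty$. Then
there is an admissible control $\gamma$ from $(z,i)$ with $J(\gamma)\ge\ell$.
\end{Lemma}

\begin{Lemma}\label{strong}
Under (H1), for every admissible control $\gamma$ with $J(\gamma)>-\infty$, there
is a strong admissible control $\gamma'$ from the same point with
$J(\gamma')\ge J(\gamma)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{conv}]
We proceed in four steps.

\step1{Lower semicontinuity of $V_n$.}
An $n$-shaken control can be translated by any $(s,x')$ of norm less than
$1/n-\delta$: shift time by $s$, add $x'$ to $X$ and subtract $x'$ from $e$. The
result is an $n$-shaken control. Its payoff is continuous in $(s,x')$ by
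dominated convergence, since $\hat c_n$ is bounded and $\E N<\infty$. Hence $V_n$
is lsc.

\step2{A dynamic programming inequality.}
Let $|e|<1/n$ be constant, let $\tilde X$ solve the equation of regime $i$ from
$(t,x+e)$, and put $X=\tilde X-e$. We claim that for $t<t'<T+1/n$,
\begin{equation}\label{dpp}
V_n(z,i)\ge\E\Big[\int_t^{t'}\hat f_n(Z_s,i)ds+V_n(Z_{t'},i)\Big].
\end{equation}
Fix $\eps>0$ and a continuous $u\le V_n(t',\cdot,i)$ of polynomial growth. By
Step 1, each point of $\R^d$ has a ball on which the translates of one $n$-shaken
control from time $t'$ have payoff at least $u-\eps$. We take its radius at most
$(1/n-\delta)/2$. Extract a countable subcover, a subordinate Borel partition
$(A_l)_l$, and the corresponding controls $\gamma_l$.

Work on the product of the probability spaces and follow $X$ up to $t'$. On
$\{X_{t'}\in A_l\}$, for $l\le k$, continue with $\gamma_l$ translated to
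$X_{t'}$, pasting the Brownian increments. On the remaining event, follow $X$
without switching until $t'\vee T$. This is an $n$-shaken control. Letting
$k\to\infty$ and $\eps\to0$ gives \eqref{dpp} with $u(X_{t'})$ in place of
$V_n(Z_{t'},i)$. Since $V_n$ is lsc, it remains to let $u$ increase to
$V_n(t',\cdot,i)$.

\step3{Smoothing.}
Let $\omega_n$ be a smooth probability density on $\R^{1+d}$ with compact support
in $B(0,1/(2n))$, and put $\varphi_n=V_n*\omega_n$. This function is smooth near
$[0,T]\times\R^d$ and its derivatives have polynomial growth. Let $Z$ follow
regime $i$ from $z\in[0,T]\times\R^d$. Apply \eqref{dpp} to each translate
$Z-z'$ and integrate against $\omega_n(z')dz'$. For small $\eta>0$ we obtain
\[
\varphi_n(z,i)\ge\E\Big[\int_t^{t+\eta}(\hat f_n*\omega_n)(Z_s,i)ds
+\varphi_n(Z_{t+\eta},i)\Big].
\]
It\^o's formula and $\eta\to0$ give
$-\Lc\varphi_n\ge\hat f_n*\omega_n\ge f_n$. Switching at once shows that
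$V_n(z,i)\ge V_n(z,j)-\hat c_n(z,i,j)$. Taking $\theta=t$ shows that
$V_n\ge\hat g_n$ when $|t-T|<1/n$. After convolution, these inequalities give
$\varphi_n\ge\Hc\varphi_n$ and $\varphi_n(T,\cdot)\ge g_n$.

So $\varphi_n$ is a classical supersolution on $\R^d$ for the data
$(f_n,g_n,c)$. In particular $\varphi_n\in\Sc(\Dc)$, and Lemma \ref{verif}
applied to these data gives $v\le v_n\le\varphi_n$ on $Q\times\Ic$.

\step4{Conclusion.}
Choose $z_n\in B(z,1/(2n))$ with $V_n(z_n,i)\ge\varphi_n(z,i)-1/n$. By Lemma
\ref{compact}, either $\varphi_n(z,i)\to-\infty$ or some admissible control
satisfies $J(\gamma)\ge\limsup_n\varphi_n(z,i)\ge v(z,i)$. As $(p_n)_n$ is
nondecreasing, this proves (i), (ii) and the existence of an optimal control. The
last assertion is Lemma \ref{strong}.
\end{proof}

\begin{Remark}\label{gap}
The proof in \cite{K} uses the assertion that a limit of stopping times of
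converging Brownian motions is a stopping time of the limiting Brownian motion
(third proposition of its Appendix). This can fail. The variables
$\tau^n=1+\one_{\{\sin(nW_1)>0\}}$ are stopping times of a real Brownian motion
$W$. The pair $(W,\tau^n)$ converges in law to $(W,\tau)$, where $\tau$ is
nonconstant and independent of $W$. Skorokhod's representation makes this
convergence almost sure. Lemma \ref{strong} replaces that step, and we use no
result of \cite{K}.
\end{Remark}

\subsection{Rate of convergence}

Given a continuous $h:\R^d\to\R$, let $\Dc_r=\{h\le r\}$. Denote by $Q_r$, $v^r$
and $v_n^r$ the objects associated with $\Dc_r$. Every closed set belongs to such
a family, since $\Dc=\{d(\cdot,\Dc)\le0\}$.

\begin{Theorem}\label{rate}
Assume (A1) and (A2), and that (H3) holds for $\Dc_r$ uniformly in $r$ in a
bounded interval $(r_0,r_1)$. Put $\beta=1/2$ if $h$ is locally Lipschitz and
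$Dh$ has polynomial growth. Put $\beta=1$ if moreover $h\in C^2$ and $D^2h$ has
polynomial growth.
\begin{enumerate}[(i)]
\item If $\Dc_{r_1}$ is bounded, there is a constant $K$ such that
\[ v^r\le v_n^r\le v^{r+Kn^{-\beta}}\quad\text{on }Q_r\times\Ic \]
whenever $r_0<r<r+Kn^{-\beta}<r_1$.
\item Let $\pi$ be a finite measure with compact support in
$[0,T]\times\R^d\times\Ic$. For almost every $r\in(r_0,r_1)$, the error
$\int_{Q_r\times\Ic}(v_n^r-v^r)d\pi$ is $O(n^{-\beta})$ if $\Dc_{r_1}$ is
bounded. In general it is $O(n^{-\beta'})$ for every $\beta'<\beta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We may take $p=q$ in (H3). Fix $R\ge1$ and $r_0<r<r+\eps<r_1$. Let
$M\ge1\vee(r_1-r_0)$ bound, on $B(0,R+2)$, the Lipschitz constant of $h$, the
function $|\mu|+|\sigma|^2$ and, if $\beta=1$, the functions $|\Lc_ih|$. We can
take $M$ polynomial in $R$. For any control $\gamma$ from
$(z,i)\in Q_r\times\Ic$, put
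\[
\theta=\inf\{s:h(X_s)\ge r+\eps\},\qquad
\Pc=\int_\theta^Tp_n(X_s)ds+p_n(X_T)\quad\text{on }\{\theta\le T\}.
\]

\step1{The price of a violation.}
Write $\E'=\E[\,\cdot\,|\Fc_\theta]$. We claim that if $n\eps\ge2M$, then
\begin{equation}\label{price}
\E'\Pc\ge\frac{n\eps^{1/\beta}}{CM^3}
\quad\text{on }\{\theta\le T,\ |X_\theta|\le R\}.
\end{equation}
For $\ell\in(0,1]$ let
\[
\rho=T\wedge\inf\{s\ge\theta:\ h(X_s)\le r+\eps/2
\text{ or }|X_s-X_\theta|\ge\ell\},\qquad
\Lambda=\rho-\theta+\one_{\rho=T}.
\]
On $[\theta,\rho]$ we have $d(X_s,\Dc_r)\ge\eps/(2M)\ge1/n$, so
$\Pc\ge n\Lambda$. It\^o's formula gives
$\E'|X_\rho-X_\theta|^2\le2M\E'\Lambda$. Hence the event
$A=\{\rho=T\}\cup\{|X_\rho-X_\theta|=\ell\}$ satisfies
\[ \E'\one_A\le(1+2M\ell^{-2})\E'\Lambda. \]
If $\beta=1/2$, take $\ell=\eps/(2M)$. Then $\one_A=1$ and \eqref{price} follows.
If $\beta=1$, take $\ell=1$. Then $h(X_\rho)-h(X_\theta)\le-\eps/2+2M\one_A$,
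while $\E'[h(X_\rho)-h(X_\theta)]\ge-M\E'\Lambda$ by It\^o's formula. Thus
$\eps/2\le7M^2\E'\Lambda$, which again gives \eqref{price}.

\step2{Comparison with a larger domain.}
Let $\varphi\in\Sc(\Dc_{r+\eps})$. On $Q_{r+\eps}$ we have
$\varphi\ge v^{r+\eps}\ge-C(1+|x|^q)$. Lemma \ref{verif} at time
$\theta\wedge T$ and \eqref{mom} give
\[
J_n(\gamma)\le\varphi(z,i)
+\E\Big[\one_{\theta\le T}\big(C(1+|X_\theta|^q)-\E'\Pc\big)\Big],
\]
with $C$ independent of $\varphi$. By \eqref{price}, there are constants $K$ and
$k$ such that, for $\eps=KR^kn^{-\beta}$, the integrand is nonpositive on
$\{|X_\theta|\le R\}$. Take the infimum over $\varphi$, using Theorem
\ref{conv}(ii), and apply \eqref{mom}. For every $p\ge1$ we get
\begin{equation}\label{sandwich}
v_n^r\le v^{r+KR^kn^{-\beta}}+C_p(1+|x|^{p+q})R^{-p}
\quad\text{on }Q_r\times\Ic.
\end{equation}
The last term is absent if $\Dc_{r_1}\subset B(0,R)$. This proves (i).

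\step3{Almost every level.}
Choose $M_0$ such that $v^r+M_0\ge0$ on the part of the support of $\pi$ in
$Q_r\times\Ic$, for all $r\in(r_0,r_1)$. The finite function
$\Psi(r)=\int_{Q_r\times\Ic}(v^r+M_0)d\pi$ is nondecreasing, and
\[ \int_{Q_r\times\Ic}(v^{r+\eps}-v^r)d\pi\le\Psi(r+\eps)-\Psi(r). \]
The right-hand side is $O(\eps)$ wherever $\Psi$ is differentiable, hence almost
everywhere. Now use (i) in the bounded case. In general use \eqref{sandwich} with
$R=n^\delta$, $\delta$ small and $p\ge1/\delta$.
\end{proof}

Taking for $\pi$ a Dirac mass or the Lebesgue measure on a compact set gives
pointwise or $L^1$ rates. Neither the exponents nor the restriction on the level
can be improved.

\begin{Proposition}\label{sharp}
(i) For each $\beta\in\{1/2,1\}$ there is a problem satisfying (HC) and the
assumptions of Theorem \ref{rate}(i) such that, for every $r\in(r_0,r_1)$,
\[ \liminf_n\,n^\beta\|v_n^r-v^r\|_{L^1(Q_r\times\Ic)}>0. \]
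(ii) For any sequence $\eps_n\to0$ there is $\psi$ such that, in the model of
Subsection \ref{ex}, $\int_{[0,1]\times\B}(v_n-v)(z,1)dz\ge\eps_n$ for all large
$n$.
\end{Proposition}

\begin{proof}
(i) In both examples $f=0$ and $c=1$.

For $\beta=1$, take $d=1$, $\sigma=0$, $\mu(\cdot,1)=1$, $\mu(\cdot,2)=-1$,
$g=0$, $T=9$, $h(x)=x^2$ and $r\in(1,4)$. Then $\Dc_r=[-l,l]$ with $l=\sqrt r$,
and (H3) holds by switching at the endpoints. Suppose that
$3l-x<T-t\le3l-x+1/n$. From regime 1, an admissible control needs two switches,
so $v^r\le-2$. In the penalized problem, switch once, at the point $l+1/(2n)$.
The path ends in $\Dc_r$ and the penalty equals $1/4$. Thus $v_n^r-v^r\ge3/4$ on
a set of measure $2l/n$.

For $\beta=1/2$, take $d=2$, $T=6$, $h(x)=\max(x_1-|x_2|,|x|-20)$ and
$r\in(0,1)$. The coordinate $x_1$ never moves. The coordinate $x_2$ increases at
unit speed in regime 1, is a Brownian motion in regime 2, and is frozen in regime
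3, which ensures (H3). Let $g=20(x_2^+\wedge1)$. Start in regime 1 with
\[ t\in[0,1],\qquad x_2\in(-2,-1),\qquad\delta:=x_1-r\in(0,1/(4\sqrt n)). \]
Admissible paths stay in $\{x_2\le-\delta\}$, so $v^r\le0$. In the penalized
problem, switch to regime 2 when $x_2=-\delta$. Wait until $x_2$ leaves
$(-3\delta,\delta)$, but at most one unit of time. Then switch to regime 1 if
$x_2=\delta$, and to regime 3 otherwise. The exit time has mean $4\delta^2$, so
it exceeds 1 with probability at most $4\delta^2$. The payoff is therefore at
least
\[ 20(\tfrac12-4\delta^2)-2-4n\delta^2-28n\delta^2\ge1. \]
This holds on a set of initial points of measure $1/(4\sqrt n)$.

(ii) Choose $\delta_n\downarrow0$ so slowly that
$\int_{[0,1)\times\B}P_{\delta_n}dz\ge2\eps_n$ for large $n$. Choose $\psi$
vanishing only at $0$, with $\psi\le1/(18n^2)$ on $[-\delta_n,\delta_n]$ for all
$n$. By Lemma \ref{formula}, $v(\cdot,1)=1$ a.e.\ on $[0,1]\times\B$. In the
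penalized problem, switch to regime 2 if $Y$ hits
$[-\delta_n,\delta_n]\times\{0\}$ before time 1. The path then stays within
$1/(18n^2)$ of $\Dc^\psi$, so the penalty is at most $1/2$. Hence
$v_n(\cdot,1)\ge1+P_{\delta_n}/2$.
\end{proof}

Note that $\Dc^\psi=\{h\le0\}$ for
$h=\big(x_2-(x_3-5)^2\big)\big(x_2+(x_3-3)^2-\psi(x_1)\vartheta(x_3)\big)$.
Since $h<-1$ on $\bar\B$, regime 1 is admissible in $\Dc_r$ for $|r|<1$. So
Theorem \ref{rate} applies with $\beta=1$, and $r=0$ can be an exceptional level.

\section{Variational inequalities}
\subsection{Notions of solution}

The SVI associated with the problem is
\begin{equation}\label{svi}
\begin{aligned}
\min[-\Lc u-f,\ u-\Hc u]&=0&&\text{on }[0,T)\times\Dc\times\Ic,\\
\min[u-g,\ u-\Hc u]&=0&&\text{on }\{T\}\times\Dc\times\Ic.
\end{aligned}
\end{equation}
Below, test functions $\phi$ are smooth, and local extrema are relative to the
domain of the function considered. We denote by $w^*$ and $w_*$ the usc and lsc
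envelopes of $w$ on $Q$.

\begin{Definition}\label{visc}
\begin{enumerate}[(i)]
\item A \emph{subsolution} is a usc function $u:Q\times\Ic\to[-\infty,\infty)$,
bounded above by a polynomial, with the following property at each point where
$u(z,i)>\Hc u(z,i)$. If $t=T$, then $u(z,i)\le g(x,i)$. If $t<T$, then
$\Lc_i\phi(z)+f(z,i)\ge0$ whenever $u(\cdot,i)-\phi$ has a local maximum at $z$.
\item A \emph{viscosity supersolution on an open set $O$} is a real lsc function
$w$ on $[0,T]\times O\times\Ic$, bounded below by a polynomial, such that
$w\ge\Hc w$, $w(T,\cdot)\ge g$, and $\Lc_i\phi(z)+f(z,i)\le0$ whenever
$w(\cdot,i)-\phi$ has a local minimum at $z$ with $t<T$.
\item A \emph{constrained viscosity solution} is a function $w$ of polynomial
growth on $Q\times\Ic$ such that $w^*$ is a subsolution and $w_*$ is a viscosity
supersolution on $\Int\Dc$.
\end{enumerate}
\end{Definition}

\begin{Remark}
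This is the notion of \cite{K}, up to two details. There the envelopes are taken
along times $t<T$, which affects only their values at $T$. The identities for
$w^*$ and $w_*$ in Theorem \ref{generic} hold with either convention. Also, the
maximality theorem of \cite{K} is stated with a lower bound on the solution, but
the comparison theorem in its proof needs the upper bound that we include.
\end{Remark}

We now strengthen the supersolution property. A \emph{test measure} for regime
$i$ is a finite nonnegative measure $\kappa$ with compact support in $Q$, for
which there is a finite signed measure $\Lc_i^*\kappa$ such that
\[
\int\Lc_i\phi\,d\kappa=\int\phi\,d(\Lc_i^*\kappa)
\quad\text{for all }\phi\in C_c^\infty(\R^{1+d}).
\]
The measure $\Lc_i^*\kappa$ is then carried by the support of $\kappa$.

\begin{Definition}\label{weak}
A \emph{weak supersolution} is a Borel function $w$ of polynomial growth on
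$Q\times\Ic$ such that $w\ge\Hc w$, $w(T,\cdot)\ge g$, and each point of $Q$ has
a neighbourhood $U$ for which
\begin{equation}\label{test}
\int w(\cdot,i)\,d(\Lc_i^*\kappa)+\int f(\cdot,i)\,d\kappa\le0
\end{equation}
for all $i$ and all test measures $\kappa$ for regime $i$ supported in $U$. A
\emph{solution} is a subsolution which is also a weak supersolution.
\end{Definition}

For smooth coefficients, the measures $\kappa=\phi\,dz$, with $\phi\ge0$ smooth
and supported in the interior of $Q$, give the inequality in the sense of
distributions. For $\sigma=0$, the time measure on an arc of trajectory gives the
monotonicity along characteristics on which the Barron--Jensen theory rests.
Proposition \ref{consistent} compares \eqref{test} with the viscosity inequality.

\subsection{Properties of the value function}

\begin{Proposition}\label{exist}
Under (A1) and (A2), $v$ is a subsolution. If (H3) holds, then $v$ is a weak
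supersolution, and it satisfies \eqref{test} for all test measures.
\end{Proposition}
\begin{proof}
Take $\varphi_n$ as in Theorem \ref{conv}. These functions satisfy \eqref{test}
for all test measures, by definition of $\Lc_i^*\kappa$. In the limit we get
$v\ge\Hc v$ and $v(T,\cdot)\ge g$. Under (H3) the $\varphi_n$ are locally
uniformly bounded on $Q$, so \eqref{test} also passes to the limit.

Suppose now that $v(z,i)>\Hc v(z,i)$ and take an optimal control. Lemma
\ref{verif} for $\varphi_n$ and Fatou's lemma give
\begin{equation}\label{subdpp}
v(z,i)\le\E[\Pi_\rho+v(Z_\rho,\alpha_\rho)]
\end{equation}
for every stopping time $\rho\in[t,T]$. Take first $\rho=t$. The integrand equals
$v(z,i)$ on $\{\tau_1>t\}$. On $\{\tau_1=t\}$, repeated use of $v\ge\Hc v$ bounds
it by $\max_{j\in\Ic}[v(z,j)-c(z,i,j)]<v(z,i)$. Hence $\tau_1>t$ a.s. If $t=T$,
this gives $v(z,i)=g(x,i)$.

Let $t<T$ and let $v(\cdot,i)-\phi$ have a local maximum at $z$, equal to $0$.
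Suppose that $\Lc_i\phi(z)+f(z,i)<0$. As $f$ is usc, this inequality and
$v(\cdot,i)\le\phi$ hold on the part of $Q$ in a closed ball around $z$ of radius
less than $T-t$. Let $\rho>t$ be the minimum of $\tau_1$ and the exit time of $Z$
from this ball. By \eqref{subdpp} and $v\ge\Hc v$,
\[
\phi(z)\le\E\Big[\int_t^\rho f(Z_s,i)ds+\phi(Z_\rho)\Big]
=\phi(z)+\E\int_t^\rho\big(\Lc_i\phi+f(\cdot,i)\big)(Z_s)ds<\phi(z),
\]
a contradiction.
\end{proof}

The next lemma passes from small test measures to whole trajectories.

\begin{Lemma}\label{local}
Let $w$ be a weak supersolution. Consider a control and stopping times
$\rho\le\rho'$ in $[t,T]$. Suppose that on $\{\rho<\rho'\}$ the regime is
constant on $[\rho,\rho')$, and $Z$ stays during $[\rho,\rho']$ in a fixed
compact set $Q'\subset Q$. Then
\[
\E\Big[\one_{\rho<\rho'}\Big(w(Z_{\rho'},\alpha_\rho)-w(Z_\rho,\alpha_\rho)
+\int_\rho^{\rho'}f(Z_s,\alpha_\rho)ds\Big)\Big]\le0.
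\]
\end{Lemma}
\begin{proof}
By compactness there is $\ell>0$ such that every subset of $Q'$ of diameter at
most $\ell$ lies in one of the neighbourhoods of Definition \ref{weak}. Put
$\rho_0=\rho$ and
\[ \rho_{l+1}=\rho'\wedge\inf\{s\ge\rho_l:|Z_s-Z_{\rho_l}|\ge\ell/4\}. \]
Split $\{\rho_l<\rho'\}$ into finitely many events $A\in\Fc_{\rho_l}$, on each of
which $\alpha_\rho$ equals some $j$ and $Z_{\rho_l}$ lies in a set of diameter at
most $\ell/4$. The support of
\[ \kappa=\E\Big[\one_A\int_{\rho_l}^{\rho_{l+1}}\delta_{Z_s}ds\Big] \]
has diameter at most $\ell$. By It\^o's formula, $\kappa$ is a test measure for
regime $j$, with
$\Lc_j^*\kappa=\E[\one_A(\delta_{Z_{\rho_{l+1}}}-\delta_{Z_{\rho_l}})]$. Sum
\eqref{test} over $A$ and $l$. Since $\rho_l=\rho'$ eventually and $w$ is bounded
on $Q'$, bounded convergence concludes.
\end{proof}

\section{Uniqueness results}
\subsection{Comparison and uniqueness for every closed domain}

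We start with two cases in which the usual viscosity arguments apply.

\begin{Lemma}\label{comp}
A subsolution $u$ satisfies $u\le w$ on $Q\times\Ic$ in each of the following
cases:
\begin{enumerate}[(a)]
\item $w\in\Sc(\Dc)$;
\item (HC) holds and $w$ is a viscosity supersolution on an open set
$O\supset\Dc$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $p$ be an even integer larger than the growth exponents of $u$ and $w$. For
large $\lambda$, the function $\Phi=e^{-\lambda t}(1+|x|^p)$ satisfies
$\Lc_i\Phi\le-\Phi$ for all $i$. If the claim fails, then for some $\eps>0$ the
function $u-w-\eps\Phi$ has a positive maximum on $Q\times\Ic$. Let it be
attained at $\bar z$, and among the maximizing indices at $\bar z$ choose $i$
with $u(\bar z,i)$ largest.

If $u(\bar z,i)\le u(\bar z,j)-c(\bar z,i,j)$, then $w\ge\Hc w$ shows that $j$ is
also maximizing. This contradicts the choice of $i$, since $c>0$. Thus
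$u(\bar z,i)>\Hc u(\bar z,i)$. It follows that $\bar t<T$, for otherwise
$u\le g\le w$ at $(\bar z,i)$. In case (a), the test function
$w(\cdot,i)+\eps\Phi$ gives $0\le\Lc w+f+\eps\Lc_i\Phi<0$ at $(\bar z,i)$, which
is absurd.

In case (b), let $U$ be a compact neighbourhood of $\bar z$ in $[0,T)\times O$.
Let $(z_k,z_k')$ maximize
\[ u(z,i)-\eps\Phi(z)-|z-\bar z|^4-w(z',i)-\tfrac k2|z-z'|^2 \]
over $(U\cap Q)\times U$. As usual, $z_k,z_k'\to\bar z$, $k|z_k-z_k'|^2\to0$ and
$u(z_k,i)\to u(\bar z,i)$. Since $\Hc u$ is usc, we have $u>\Hc u$ at $(z_k,i)$
for large $k$. The two differential inequalities therefore hold for the closed
semijets at $z_k$ and $z_k'$.

We use \cite[Theorem 3.2]{CIL}, which is valid on locally compact sets. It gives
elements $(k(z_k-z'_k),A)$ of the closed superjet of
$u(\cdot,i)-\eps\Phi-|\cdot-\bar z|^4$ at $z_k$, and $(k(z_k-z'_k),A')$ of the
closed subjet of $w(\cdot,i)$ at $z'_k$, such that
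$A\xi\cdot\xi-A'\xi'\cdot\xi'\le3k|\xi-\xi'|^2$ for all $\xi,\xi'$. Subtracting
the two inequalities and using (H1), we find
\[ \eps\Phi(z_k)\le Ck|z_k-z_k'|^2+|f(z_k,i)-f(z_k',i)|+o(1)\longrightarrow0, \]
a contradiction.
\end{proof}

\begin{Theorem}\label{unique}
Assume (A1) and (A2), and let $\Dc$ be any closed set.
\begin{enumerate}[(i)]
\item Every subsolution $u$ and every weak supersolution $w$ satisfy
$u\le v\le w$ on $Q\times\Ic$.
\item The system \eqref{svi} has a solution in the sense of Definition
\ref{weak} if and only if (H3) holds. In that case $v$ is the only solution.
\item With or without (H3), $v$ is the only subsolution which is a pointwise
infimum of weak supersolutions.
\end{enumerate}
\end{Theorem}
\begin{proof}
Lemma \ref{comp}(a) and Theorem \ref{conv}(ii) give $u\le\inf_n\varphi_n=v$.

Take an admissible control $\gamma$ from $(z,i)$ with $J(\gamma)>-\infty$, so
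that its total cost is integrable. For $R>|x|$ let
$\theta=T\wedge\inf\{s:|X_s|\ge R\}$. Apply Lemma \ref{local} between
$\tau_k\wedge\theta$ and $\tau_{k+1}\wedge\theta$, use $w\ge\Hc w$ at each
switch, and sum over $k$. Dominated convergence gives
$w(z,i)\ge\E[\Pi_\theta+w(Z_\theta,\alpha_\theta)]$. Letting $R\to\infty$ with
\eqref{mom}, and using $w(T,\cdot)\ge g$, we get $w(z,i)\ge J(\gamma)$. This
proves (i).

By (i) any solution equals $v$, which then has polynomial growth. Conversely,
under (H3) $v$ is a solution by Proposition \ref{exist}. Finally, (iii) follows
from (i) and $v=\inf_n\varphi_n$.
\end{proof}

The next result shows that Definition \ref{weak} refines Definition \ref{visc}.
It adds nothing in the interior of $\Dc$ for a continuous function.

\begin{Proposition}\label{consistent}
Assume (HC).
\begin{enumerate}[(i)]
\item If $w$ is a weak supersolution, then $w_*$ is a viscosity supersolution on
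$\Int\Dc$. In particular, under (H3), $v$ is a constrained viscosity solution.
\item A locally bounded viscosity supersolution $w$ on an open set
$O\subset\Dc$ satisfies \eqref{test} for all test measures supported in
$[0,T]\times O$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) The continuity of $c$ gives $w_*\ge\Hc w_*$. Let $x\in\Int\Dc$ and choose
$z_k\to z$ with $w(z_k,i)\to w_*(z,i)$. Run regime $i$ from $z_k$ until the
minimum $\rho_k$ of $T$ and the exit time from a small ball $U$ around $z$. Lemma
\ref{local} gives
\[ w(z_k,i)\ge\E\Big[w(Z_{\rho_k},i)+\int_{t_k}^{\rho_k}f(Z_s,i)ds\Big]. \]
If $t=T$, then $\P(\rho_k=T)\to1$ and we get $w_*(z,i)\ge g(x,i)$. If $t<T$,
suppose that $w_*(\cdot,i)-\phi$ has a strict local minimum $0$ at $z$, with
$\Lc_i\phi(z)+f(z,i)>0$. For small $U$, It\^o's formula gives
$w(z_k,i)-\phi(z_k)\ge\min_{\partial U\cap Q}(w_*(\cdot,i)-\phi)>0$. This is
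absurd as $k\to\infty$.

(ii) Fix $i$ and $\kappa$. Choose a compact set $\Dc'$ and an open set $O'$ with
$\Dc'\subset O'\Subset O$, such that $[0,T]\times\Dc'$ carries $\kappa$. Let
$M>|w|$ on $[0,T]\times O'$. Let $u$ be continuous on $\R^{1+d}$, with
$|u|\le M$ and $u\le w(\cdot,i)$ on $[0,T]\times O'$.

Consider a problem on $\Dc'$ with two regimes. The first has the dynamics and
running reward of regime $i$, and terminal reward $u(T,\cdot)$. The second is
frozen, with no running reward and terminal reward $2M$. Switching from the first
to the second costs $2M-u$, and all other switches cost $M$. The value $\tilde v$
is bounded and $\tilde v(\cdot,1)\ge u$. The pair $(w(\cdot,i),2M)$ is a
viscosity supersolution on $O'$, so $\tilde v(\cdot,1)\le w(\cdot,i)$ by
Proposition \ref{exist} and Lemma \ref{comp}(b). With $\nu=\Lc_i^*\kappa$, the
inequality \eqref{test} for $\tilde v$ yields
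\[ \int u\,d\nu^+-\int w(\cdot,i)\,d\nu^-+\int f(\cdot,i)\,d\kappa\le0. \]
It remains to let $u$ increase to the lsc function $w(\cdot,i)$.
\end{proof}

\subsection{Generic uniqueness of the constrained viscosity solution}

For most domains the notion used in \cite{K} already determines $v$.

\begin{Theorem}\label{generic}
Assume (A2) and (HC), and let $h:\R^d\to\R$ be continuous. There is an at most
countable set $E\subset\R$ such that, for $r\notin E$, every constrained
viscosity solution $w$ on $\Dc_r=\{h\le r\}$ satisfies
\[ w^*=v^r\ \text{ everywhere},\qquad w_*=v^r\ \text{ almost everywhere} \]
on $Q_r\times\Ic$. In particular, if $r\notin E$ and (H3) holds for $\Dc_r$, then
$v^r$ is the unique usc constrained viscosity solution.
\end{Theorem}
\begin{proof}
Extend $v^r$ by $-\infty$ outside $Q_r$. For $i\in\Ic$ and $U$ in a countable
base of open subsets of $[0,T]\times\R^d$, the functions
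\[
r\mapsto\sup_U\arctan v^r(\cdot,i),\qquad
r\mapsto\int_{[0,T]\times\R^d}\arctan v^r(z,i)\,e^{-|z|}dz
\]
are nondecreasing. Let $E$ collect all their discontinuities, and let
$r\notin E$.

For $s<r$ we have $\Dc_s\subset\Int\Dc_r$, and $v^s$ is a subsolution on $\Dc_s$.
Lemma \ref{comp}(b) and Theorem \ref{unique}(i) therefore give
\begin{equation}\label{bracket}
\sup_{s<r}v^s\le w_*\le w^*\le v^r\quad\text{on }Q_r\times\Ic.
\end{equation}
If $z\in U\cap Q_r$, the choice of $E$ gives
\[
v^r(z,i)\le\sup_Uv^r(\cdot,i)=\sup_{s<r}\sup_Uv^s(\cdot,i)
\le\sup_{U\cap Q_r}w^*(\cdot,i).
\]
Shrinking $U$ to $z$, we obtain $v^r\le w^*$. The continuity of the integrals at
$r$ shows that the extreme terms of \eqref{bracket} agree almost everywhere.
Existence under (H3) is Proposition \ref{consistent}(i).
\end{proof}

\begin{Corollary}
Assume (A2) and (HC), and that $\mu,\sigma,f,g,c$ do not depend on $x_d$. If
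$\Dc=\{x_d\ge0\}$, then every constrained viscosity solution satisfies $w^*=v$.
If $\Dc=\{0\le x_d\le\ell\}$, the same holds for all but countably many $\ell>0$.
\end{Corollary}
\begin{proof}
Take $h=-x_d$, respectively $h=|x_d|$, and translate in the variable $x_d$.
\end{proof}

The first case covers the discontinuous example of \cite[Section 2.2]{K} and the
extraction model of \cite[Section 3.2]{K}. The second covers the pumped storage
model of \cite[Section 3.1]{K}. All three have a regime which freezes $x_d$, so
they satisfy (H3).

\subsection{No pointwise notion of solution gives uniqueness}

We finally show that the exceptional set in Theorem \ref{generic} can be
nonempty, and that the measures in Theorem \ref{unique} cannot be replaced by
jets.

Say that $u$ and $u'$ have \emph{contact of infinite order} at $z$ if
$u(z,\cdot)=u'(z,\cdot)$ and if, for every $z_1\ne z$ in $Q$ close to $z$, there
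are $z_2,z_3\in Q$ within $\exp(-1/|z_1-z|)$ of $z_1$ such that
\[ u'(z_2,\cdot)=u(z_1,\cdot),\qquad u(z_3,\cdot)=u'(z_1,\cdot). \]
Such functions have the same subjets and superjets of every order at $z$, and the
same contingent derivatives.

Call a notion of solution for usc functions \emph{pointwise} if it consists of
one condition at each $z\in Q$, subject to two requirements. The condition
depends only on $z$, on $(\mu,\sigma,f,g,c)$, on the germ of $\Dc$ at $x$ and on
the pair $(u,u_*)$. It is unchanged when this pair is replaced by one having
contact of infinite order with it at $z$. The conditions of Definition
\ref{visc}, written with semijets, are of this kind. So are the differential
conditions of \cite{BJ,Fr}.

\begin{Theorem}\label{nojet}
In the model of Subsection \ref{ex}, let $\{\psi=0\}=[-\frac12,\frac12]$ and
$\Dc=\Dc^\psi$. There is a bounded usc function $w$, different from $v$ on a
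nonempty open set, with the following property. For every $z\in Q$ there is
$\psi'$ such that $\Dc^{\psi'}$ coincides with $\Dc$ near $x$, the functions $w$
and $v^{\psi'}$ have contact of infinite order at $z$, and near $z$ they have the
same lsc envelope and agree almost everywhere.

Consequently, every pointwise notion of solution satisfied by all the value
functions $v^{\psi'}$ has at least two solutions on $\Dc$. In particular, $v$ and
$w$ are two usc constrained viscosity solutions.
\end{Theorem}
\begin{proof}
Put $w=w^\psi$ on $\{x_3<2\}$ and $w=v^\psi$ on $\{x_3>1\}$. These definitions
agree on the overlap by Lemma \ref{formula}, and $w$ is bounded and usc. Let
$z\in(0,1)\times\B$ with $y\notin S^\psi$. From regime 1, switch to regime 2 if
$Y$ hits $S^\psi$ before time 1. This control is admissible, so
\[ v(z,1)\ge1+P_{1/2}(z)>1=w(z,1). \]

Now fix $z\in Q$. If $x_3>1$, take $\psi'=\psi$. If $x_3\le1$ and
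$y\notin S^\psi$, take $\psi'\equiv1$. In both cases $w=v^{\psi'}$ near $z$, the
second by Lemma \ref{formula}.

There remains the case $x_3\le1$ and $y=(a,0)\in S^\psi$, in which
$x\in\Int\Dc$. Choose a closed countable set $F\subset[-\frac12,\frac12]$
containing $a$, such that
\[
d(a',F)\le\exp(-1/|a'-a|)\quad\text{for all }a'\in[-\tfrac12,\tfrac12]\setminus\{a\}.
\]
It suffices to take $a$ together with a fine enough finite net in each dyadic
shell around $a$. Let $\psi'$ have zero set $F$. By Lemma \ref{formula},
$v^{\psi'}=w^{\psi'}$ near $z$. Hence $w$ and $v^{\psi'}$ can differ at a nearby
point $z_1$ only if its $y$-component lies in $S^\psi\setminus S^{\psi'}$. In that
case we get $z_2$ by moving the coordinate $x_1$ to a nearest point of $F$, and
$z_3$ by moving $x_2$ slightly away from $0$. Near $z$, both functions equal $1$
in regime 1 and $0$ in regime 2 off $\{x_2=0\}$, and these constants are their
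lsc envelopes.

At each $z$, the function $w$ therefore inherits any pointwise condition from the
corresponding $v^{\psi'}$. The last assertion follows from Proposition
\ref{consistent}(i).
\end{proof}

\begin{Remark}
Locally, $w$ agrees almost everywhere with a value function. So it also satisfies
$\Lc w+f\le0$ in the sense of distributions in the interior of $Q$, and adding
this requirement does not restore uniqueness. Singular test measures are thus
needed in Definition \ref{weak}.
\end{Remark}

\appendix
\section{Appendix}
\subsection{Proof of Lemma \ref{compact}}

\step1{Tightness.}
Along a subsequence, choose $n$-shaken controls from $(z_n,i)$ whose payoffs tend
to $\ell$. Extend $X^n$ and $W^n$ to $[-1,T+1]$ by keeping them constant before
$t_n$ and after $\theta_n$. Put $\zeta_k^n=1$ when $\tau_k^n=\infty$. By (A1),
all moments of $\sup_s|X_s^n|$ are bounded, and
$\E|X^n_s-X^n_r|^4\le C|s-r|^2$. Since $\hat c_n\ge\bar c$ and $\ell>-\infty$,
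the sequence $\E N_n$ is bounded. The pairs $(\tau_k^n,\zeta_k^n)$ lie in the
compact space $([-1,T+1]\cup\{\infty\})\times\Ic$.

The laws of $(X^n,W^n,\theta_n,N_n,(\tau^n_k,\zeta^n_k)_k)$ are therefore tight.
By Skorokhod's theorem we may assume, along a further subsequence, that these
variables converge a.s.\ to $(X,W,T,N,(\tau_k,\zeta_k)_k)$. Almost surely, for
large $n$, we have $N_n=N$ and $\zeta_k^n=\zeta_k$ for $k\le N$. Also
$\tau_k\in[t,T]$ for $k\le N$ and $\tau_k=\infty$ for $k>N$. Hence
$\alpha^n_{\theta_n}=\alpha_T$ eventually, and $\alpha_s^n=\alpha_s$ eventually
for each $s\in(t,T)$ which is not one of the $\tau_k$.

\step2{The limit is a control.}
Let $(\Fc_s)$ be the usual augmentation of the filtration generated by
\[ X_r,\quad W_r,\quad(r-\tau_k)^+\one_{\zeta_k=j},
\qquad r\le s,\ k\ge1,\ j\in\Ic. \]
Then $\tau_k$ is a stopping time and $\zeta_k$ is $\Fc_{\tau_k}$-measurable. Let
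$\mathcal K_j$ be the generator on $\R^{2d}$ with drift
$\binom{\mu(\cdot,j)}{0}$ and diffusion coefficient
$\binom{\sigma(\cdot,j)}{I}$. Fix $\phi\in C_c^\infty(\R^{2d})$, times
$t<s<s'<T$, and a bounded continuous function $\Xi$ of finitely many of the above
variables with $r\le s$. We claim that
\[
\E\Big[\Xi\Big(\phi(X_{s'},W_{s'})-\phi(X_s,W_s)
-\int_s^{s'}\mathcal K_{\alpha_r}\phi(X_r,W_r)dr\Big)\Big]=0.
\]
Indeed, for the $n$-th control the same expression tends to $0$, by It\^o's
formula, $|e^n|\le1/n$ and the local uniform continuity of $\mu$ and $\sigma$. We
pass to the limit by Step 1 and bounded convergence.

By continuity of the paths, $(X,W)$ solves this martingale problem on $[t,T]$ in
the filtration $(\Fc_s)$. So $W$ is a Brownian motion, and
$M=X-x-\int\mu\,dr$ is a local martingale with
$\langle M\rangle=\int\sigma\sigma^\top dr$ and
$\langle M,W\rangle=\int\sigma\,dr$. Thus $M-\int\sigma\,dW$ has zero quadratic
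variation, which gives \eqref{sde}.

\step3{Payoff and constraint.}
Let $\bar f$ and $\bar g$ equal $f$ and $g$ when the space variable is in $\Dc$,
and $-\infty$ otherwise. By (A2) and since $\Dc$ is closed, $z'_n\to z'$ implies
\[
\limsup_n\hat f_n(z'_n,j)\le\bar f(z',j),\qquad
\limsup_n\hat g_n(x'_n,j)\le\bar g(x',j),
\]
and $\liminf_n\hat c_n(z'_n,j,j')\ge c(z',j,j')$. The random payoffs are bounded
above by the uniformly integrable variables $C(1+\sup_s|X_s^n|^q)$. Fatou's
lemma, in time and then in expectation, gives
\[
\ell\le\E\Big[\bar g(X_T,\alpha_T)+\int_t^T\bar f(Z_s,\alpha_s)ds
-\sum_{k=1}^Nc(Z_{\tau_k},\zeta_{k-1},\zeta_k)\Big].
\]
As $\ell>-\infty$, almost surely $X_T\in\Dc$ and $X_s\in\Dc$ for almost every
$s$. By continuity of $X$ the control is admissible, and its payoff is at least
$\ell$.\qed

\subsection{Proof of Lemma \ref{strong}}

We write the strategy as a mixture of strong strategies. Put
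$\xi_k=(\tau_k,\zeta_k)$, with $\zeta_k=1$ if $\tau_k=\infty$. Let $\xi_k^s$
equal $\xi_k$ if $\tau_k\le s$, and $(\infty,1)$ otherwise. Let
$K_k(\,\cdot\,;W,\xi_1,\dots,\xi_{k-1})$ be a regular conditional law of $\xi_k$.

\step1{The conditional laws are adapted.}
For $s\le T$, the variable $K_k([t,s]\times\{j\})$ vanishes a.s.\ on
$\{\tau_{k-1}>s\}$. On the complement, $\xi_l=\xi_l^s$ for all $l<k$. The
increments of $W$ after $s$ are independent of $\Fc_s$. Hence
$K_k([t,s]\times\{j\})$ is a.s.\ a Borel function of
$(W_{\cdot\wedge s},\xi_1^s,\dots,\xi_{k-1}^s)$.

\step2{Randomization at the initial time.}
Take a Brownian motion $W'$ and an independent family $U=(U_k,U_k')_{k\ge1}$ of
independent uniform variables on $[0,1]$. Let $\mathbb G^k$ be the usual
filtration generated by $W'$ and by $(U_l,U_l')_{l\le k}$, the latter being known
at time $t$. Suppose that $\xi'_1,\dots,\xi'_{k-1}$ have been constructed as the
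first switches of a $\mathbb G^{k-1}$-strategy, and that
$(W',\xi_1',\dots,\xi'_{k-1})$ has the law of $(W,\xi_1,\dots,\xi_{k-1})$.

By Step 1, the right-continuous nondecreasing processes
\[ A^j_s=K_k([t,s]\times\{j\};W',\xi'_1,\dots,\xi'_{k-1}) \]
are $\mathbb G^{k-1}$-adapted. Put $A=\sum_jA^j$. The measures $dA^j$, including
their atoms at $t$, have $\mathbb G^{k-1}$-optional densities $a^j$ with respect
to $dA$ \cite[Proposition I.3.13]{JS}. Let
$\tau_k'=\inf\{s\in[t,T]:A_s\ge U_k\}$. On $\{\tau'_k<\infty\}$, use $U_k'$ to
draw $\zeta_k'$ with probabilities $(a^j_{\tau_k'})_j$, and put $\zeta_k'=1$
otherwise. Then $\tau_k'$ is a $\mathbb G^k$-stopping time and $\zeta_k'$ is
known at that time. Given $W'$ and $(U_l,U_l')_{l<k}$, the pair $\xi_k'$ has law
$K_k$. By induction we obtain a strategy $\alpha'$ such that $(W',\alpha')$ has
the law of $(W,\alpha)$.

\step3{Freezing the randomization.}
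Under (H1), the solution of \eqref{sde} is the limit in probability of its Euler
schemes, which are fixed Borel functions of the Brownian motion and the strategy.
So the solution $X'$ associated with $(W',\alpha')$ is such that $(X',\alpha')$
has the law of $(X,\alpha)$.

Apply Fubini's theorem to an a.s.\ convergent subsequence of the schemes, and to
the events $\{\tau'_k\le s,\zeta'_k=j\}$ for $s$ rational or equal to $T$. For
almost every value $u$ of $U$, the sections of $\alpha'$ and $X'$ at $u$ form a
strong admissible control $\gamma^u$, and the average of $J(\gamma^u)$ equals
$J(\gamma)$. Some such $u$ therefore satisfies $J(\gamma^u)\ge J(\gamma)$.\qed

\end{document}
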